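# A short proof of the Hara–Slade theorem on critical percolation in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hara and Slade proved that the two-point function of high-dimensional critical percolation in a magnetic field $h$ satisfies $\hat\tau_h(k)\sim C/(D^2|k|^2+2^{3/2}h^{1/2})$ jointly as $(h,k)\to0$. We give a short proof from the same zero-field estimates. Revealing boundary edges one at a time yields an exact equation for the magnetization in an arbitrary field, and a single ladder diagram controls its terms. The equation is asymptotically quadratic. The theorem follows by comparing two Taylor coefficients.

## 1. Introduction

Consider bond percolation on $\mathbb Z^d$ with edges $\{x,y\}$, $y-x\in\Omega$, in either of two settings:

- *nearest-neighbour:* $\Omega=\{x:\|x\|_1=1\}$, with $d$ sufficiently large;
- *spread-out:* $\Omega=\{x:0<\|x\|_\infty\le L\}$, with $d>6$ and $L$ sufficiently large depending on $d$.

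Throughout, $p=p_c$ and $\mathcal C(v)$ is the cluster of $v$. All clusters are finite almost surely (see §1.3). For $h>0$ and $k\in[-\pi,\pi]^d$, put $w(B)=1-e^{-h|B|}$ and

$$
M=\mathbb E\,w(\mathcal C(0)),\qquad 
\hat\tau_h(k)=\mathbb E\Big[e^{-h|\mathcal C(0)|}\sum_{x\in\mathcal C(0)}e^{\mathrm ik\cdot x}\Big].
$$

**Theorem 1** (Hara–Slade [HS00a, Theorem 1.1]). *There are constants $C,D^2>0$ and a bounded function $\epsilon$ such that, for all $h>0$ and $k\in[-\pi,\pi]^d$,*

$$
\hat\tau_h(k)=\frac{C\,[1+\epsilon(h,k)]}{D^2|k|^2+2^{3/2}h^{1/2}},\qquad |\epsilon(h,k)|\le o_k(1)+o_h(1).
$$

*For $k\ne0$, the limit $\lim_{h\downarrow0}\hat\tau_h(k)$ exists, is finite, and equals $CD^{-2}|k|^{-2}[1+o_k(1)]$.*

Here $o_k(1)$ is a function of $k$ alone that vanishes as $k\to0$, and similarly for $o_h(1)$. We prove the theorem in the following slightly sharper form.

**Theorem 2.** *There are constants $\kappa,\sigma^2,K>0$ and a continuous function $\hat F$ on $[-\pi,\pi]^d$, with $\hat F(k)\ge |k|^2/K$ and $\hat F(k)=\sigma^2|k|^2+o(|k|^2)$, such that*

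$$
r(h,k):=\hat\tau_h(k)\big(\hat F(k)+2\sqrt{\kappa h}\big)-1
$$

*is bounded, and tends to $0$ as $h\downarrow0$ uniformly in $k$.*

*Theorem 2 implies Theorem 1.* Take $C=\sqrt{2/\kappa}$ and $D^2=C\sigma^2$. Then

$$
1+\epsilon=(1+r)\,\frac{\sigma^2|k|^2+2\sqrt{\kappa h}}{\hat F(k)+2\sqrt{\kappa h}}.
$$

The fraction equals $1$ at $k=0$. Elsewhere it differs from $1$ by at most $|\sigma^2|k|^2/\hat F(k)-1|$, which is bounded and $o_k(1)$. For $k\neq0$, the limit of $\hat\tau_h(k)$ is $1/\hat F(k)$. ∎

### 1.1 Previous work

Hara and Slade [HS90] proved the infrared bound and the triangle condition. By Barsky and Aizenman [BA], the triangle condition gives $M\asymp\sqrt h$ for small $h$. These results hold up to multiplicative constants.

The proof of Theorem 1 in [HS00a] takes about ninety pages. It uses two versions of a lace expansion in the field, and then expands the $h$-derivatives of the coefficients a second time. It also needs special correlation inequalities and Reisz's power counting theorems for Feynman diagrams. The sequel [HS00b] extends that method to complex fields for the nearest-neighbour model, with error rates.

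More recently, Chatterjee, Chinmay, Hanson and Sosoe [CCHS] and Blanc-Renaudie and Hutchcroft [BH] found the asymptotics of all the critical multi-point functions. These yield super-Brownian scaling limits [BH, CCFK], which go far beyond Theorem 1 in other directions. Their proofs require pointwise estimates on the critical two-point function and a mixing theorem for the incipient infinite cluster. The alternatives to the lace expansion in [DP, DMPS, B] concern the two-point function at zero field. I know of no earlier short proof of Theorem 1.

### 1.2 What is new

The contribution is the proof, which has three ingredients.

1. We expand the magnetization rather than the two-point function, and we cut at boundary edges rather than pivotal edges. The resulting expansion is exact in every field, and its only diagram is a ladder.
2. The coefficient of $\sqrt h$ comes from the same expansion, by finite inclusion–exclusion and dominated convergence.
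3. The two-point function is the response of the magnetization to a modulated field. Cauchy's estimate therefore replaces all differentiation of the expansion.

We need no second expansion, power counting, square diagram, pointwise decay estimate, or incipient infinite cluster.

Iterating an identity in independent configurations is the idea behind the percolation lace expansion [HS90]. Lemma 3 is an exact form of the Simon–Lieb inequality; compare the reversed inequality in [DP]. The tree bound is from [AN], and green vertices are used as in [AB]. Our quadratic equation is a lattice version of the semilinear equation of super-Brownian motion [LG].

### 1.3 Inputs

We use the BK and FKG inequalities, uniqueness of the infinite cluster, and the fact that $\mathbb E|\mathcal C(0)|=\infty$ at $p_c$ (see [G, AN]). The only other percolation inputs are the following zero-field bounds of [HS90], all of which are also inputs to [HS00a].

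Let $G_q(x)=\mathbb P_q(0\leftrightarrow x)$. Given $\eta>0$, if $d$ (respectively $L$) is large enough, then $1\le p_c|\Omega|\le1+\eta$, and there is $K<\infty$ such that for all $q<p_c$ and all $y$ and $k$,

$$
(G_q*G_q*G_q)(y)\le\delta_{0,y}+\eta, \tag{A}
$$

$$
\sum_x|x|^2G_q(x)G_q(y-x)\le K, \tag{B}
$$

$$
0\le\hat G_q(k)\le K/|k|^2. \tag{C}
$$

Here $\hat f(k)=\sum_xf(x)e^{\mathrm ik\cdot x}$.

As $q\uparrow p_c$, $G_q$ increases to $\tau:=G_{p_c}$, so (A) and (B) hold for $\tau$. In particular $\tau\in\ell^2$ and $G_q\to\tau$ in $\ell^2$. Hence the $L^2$ Fourier transform $\hat\tau$ satisfies (C) almost everywhere.

By FKG and uniqueness, $\mathbb P(|\mathcal C(0)|=\infty)^2\le\inf_x\tau(x)=0$. Since $\mathbb E|\mathcal C(0)|=\infty$, monotone convergence gives

$$
h=o(M)\qquad(h\downarrow0). \tag{1}
$$

Put

$$
J=p\mathbf 1_\Omega,\qquad \alpha=p|\Omega|,\qquad b=\tau*\tau,\qquad \rho=J*\tau,\qquad \lambda=\|b*\rho\|_\infty .
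$$

By (A), $\lambda\le p+\alpha\eta$. We may therefore take $\eta$, $p$, $\alpha-1$ and $\lambda$ smaller than any given absolute constant. In particular, $\alpha\le2$, $\lambda\le\frac12$, and

$$
\|b*\tau\|_\infty\le2,\qquad \|b\|_3^3\le (b*\tau)(0)^2\le4. \tag{2}
$$

The bound on $\|b\|_3$ is the limit as $q\uparrow p_c$ of the Hausdorff–Young inequality $\|G_q*G_q\|_3\le\|\hat G_q^2\|_{3/2}$.

## 2. The expansion

Let $z:\mathbb Z^d\to\mathbb C$ satisfy $|z_x|\le1$, and write $z(B)=\prod_{x\in B}z_x$. For a finite vertex set $A$ and $v\notin A$, let $\mathcal C^A(v)$ be the cluster of $v$ *off $A$*, meaning after the vertices of $A$ are deleted. It is independent of the edges touching $A$. Define

$$
m^A(v)=\mathbb E[1-z(\mathcal C^A(v))],\qquad m(v)=m^\varnothing(v).
$$

For $z\equiv e^{-h}$ we have $m(v)=M$.

Fix an enumeration of the undirected edges. For a directed edge $e=(u,a)$, let $B_e$ be the cluster of $v$ after closing every edge that has exactly one endpoint in $\mathcal C^A(v)$ and is not earlier than $e$. Say that $e$ *succeeds from* $(v,A)$ if

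$$
u\in\mathcal C^A(v)\quad\text{and}\quad a\in A\setminus B_e .
$$

**Lemma 3.** *For finite $A$ and $v\notin A$,*

$$
m^A(v)=m(v)-p\sum_{e=(u,a)}\mathbb E\big[z(B_e)\,m^{B_e}(a);\ e\text{ succeeds}\big].
$$

*Proof.* Condition on $\mathcal C^A(v)=S$, and write $\mathbb E_S$ for the conditional expectation. List the edges from $S$ to $A$ in order as $e_1,\dots,e_N$, and let $a_j$ be the endpoint of $e_j$ in $A$. All other edges leaving $S$ are closed. Thus $B_j:=B_{e_j}$ is the cluster of $v$ with $e_j,\dots,e_N$ closed, and

$$
S=B_1\subset\dots\subset B_{N+1}:=\mathcal C(v).
$$

If $e_j$ is open and $a_j\notin B_j$, then $B_{j+1}$ is the disjoint union of $B_j$ and $\mathcal C^{B_j}(a_j)$. Otherwise $B_{j+1}=B_j$. The event $\{\mathcal C^A(v)=S,\ B_j=B\}$ depends only on edges that touch $B$ and differ from $e_j$. Hence

$$
\mathbb E_S[z(B_j)-z(B_{j+1})]=p\,\mathbb E_S\big[z(B_j)\,m^{B_j}(a_j);\ a_j\notin B_j\big]. \tag{3}
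$$

Sum over $j$ and average over $S$. ∎

We iterate this identity using independent configurations $\omega_1,\omega_2,\dots$. A *word* is a sequence $\gamma=(e_1,\dots,e_n)$ of directed edges $e_i=(u_i,v_i)$. Its length is always denoted by $n=|\gamma|\ge0$.

Start from $(v_0,A_0)=(v,A)$. At step $i$, require that $e_i$ succeed from $(v_{i-1},A_{i-1})$ in $\omega_i$, and let $A_i$ be the corresponding set $B_{e_i}$. Write

$$
\langle X\rangle_\gamma=p^n\,\mathbb E[X;\ \text{all $n$ steps succeed}],\qquad Z=z(A_1)\cdots z(A_n).
$$

The weights $\langle\cdot\rangle_\gamma$ do not depend on $z$.

Let $\mathcal C_i$ be the full cluster of $v_{i-1}$ in $\omega_i$. For a fixed word these clusters are independent, and success implies

$$
v_1\in A,\qquad u_i\in A_i\subset\mathcal C_i\quad(i\le n),\qquad v_{i+1}\in \mathcal C_i\quad(i<n). \tag{4}
$$

The next lemma contains all our diagrammatic estimates.

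**Lemma 4.**

(a) *For every starting pair $(v,A)$, we have $\sum_\gamma\langle1\rangle_\gamma<\infty$.*

(b) *For the starting pair $(0,\Omega)$, we have $\sum_\gamma|v_n|^2\langle1\rangle_\gamma<\infty$.*

(c) *For the starting pair $(0,\Omega)$, there are numbers $\beta_\gamma\geq0$, independent of $h$, and an absolute constant $c_0$ such that*

$$
\sum_{i=1}^n\langle w(\mathcal C_i)\rangle_\gamma\le\beta_\gamma M,\qquad 
\sum_\gamma\beta_\gamma<\infty,\qquad \sum_{|\gamma|\text{ even}}\beta_\gamma\le c_0\lambda .
$$

*Proof.* If $x,y\in\mathcal C(v)$, then some vertex $s$ is joined to $v$, $x$ and $y$ by three edge-disjoint open paths. BK gives the tree bound

$$
\mathbb P(x,y\in\mathcal C(v))\le\sum_s\tau(s-v)\tau(x-s)\tau(y-s). \tag{5}
$$

Colour each vertex green independently with probability $1-e^{-h}$. Then $w(\mathcal C(v))$ is the conditional probability that $\mathcal C(v)$ contains a green vertex. An open path from a green vertex, stopped when it first meets the three paths, splits one of them in two. By BK, $\mathbb E[w(\mathcal C(v));\,x,y\in\mathcal C(v)]$ is therefore at most $M$ times the sum of the three expressions obtained from the right side of (5) by replacing one $\tau$ with $b$. In the same way,

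$$
\mathbb E[w(\mathcal C(v));\ x\in\mathcal C(v)]\le Mb(x-v). \tag{6}
$$

Only finitely many words of length at most one can succeed. For these we take $\beta_\gamma=np$, and for the other words of length one we take $\beta_\gamma=0$. From now on let $n\ge2$.

**The ladder.** Start from $(0,\Omega)$. Since $\mathcal C^\Omega(0)=\{0\}$, success forces $u_1=0$. By (4),

$$
\langle1\rangle_\gamma\le p^n\,\mathbf 1\{u_1=0\}\,\tau(v_2)\,\tau(u_n-v_{n-1})\prod_{i=2}^{n-1}\mathbb P\big(u_i,v_{i+1}\in\mathcal C(v_{i-1})\big).
$$

Apply (5) to the $i$th factor of the product, calling the branch point $s_i$, and sum over $u_2,\dots,u_{n-1}$. With $s_1=0$ and $s_n=u_n$, this bounds $\sum_{|\gamma|=n}\langle1\rangle_\gamma$ by

$$
\sum_{\substack{s_2,\dots,s_n\\ v_1,\dots,v_n}}J(v_1-s_1)\,J(v_n-s_n)\prod_{i=2}^{n-1}\rho(v_i-s_i)\prod_{i=1}^{n-1}\tau(v_{i+1}-s_i)\,\tau(s_{i+1}-v_i).
$$

This is a ladder whose *rungs* are the factors $J$ and $\rho$, and whose *rails* are the factors $\tau$. All these functions are even. Put $x_i=(-1)^i(v_i-s_i)$ and sum over $s_n,\dots,s_2$ in turn. Each pair of rails becomes a convolution, and the ladder equals

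$$
\sum_{x_1,\dots,x_n}J(x_1)\,b(x_2-x_1)\,\rho(x_2)\,b(x_3-x_2)\cdots\rho(x_{n-1})\,b(x_n-x_{n-1})\,J(x_n). \tag{7}
$$

We need two estimates for this chain.

- **(i)** If one $b$ is replaced by a function $g\ge0$, the sum is at most $\alpha^2\|g\|_\infty\lambda^{n-2}$. Indeed, bounding $g$ by its supremum cuts the chain in two. Sum outwards from the cut, using $\sum_xb(y-x)\rho(x)\le\lambda$ and finally $\sum_xJ(x)=\alpha$.
- **(ii)** If one $\rho(x_i)$ is replaced by $(J*b)(x_i)$, the sum is at most $4\alpha^3\lambda^{n-3}$. Indeed, by Hölder's inequality and (2), the sum over $x_i$ of the three factors containing $x_i$ is at most $\alpha\|b\|_3^3\le4\alpha$. This again cuts the chain.

**Proof of (c).** By the weighted forms of (5) and (6), inserting $\sum_iw(\mathcal C_i)$ gives a factor $M$ and replaces one $\tau$ by $b$, summed over all choices. Let $\beta_\gamma M$ be the resulting bound for the word $\gamma$. In (7), either one $b$ becomes $b*\tau$ or one $\rho$ becomes $J*b$. For $n\ge3$, estimates (i) and (ii) give

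$$
\sum_{|\gamma|=n}\beta_\gamma\le4(n-1)\alpha^2\lambda^{n-2}+4(n-2)\alpha^3\lambda^{n-3}.
$$

For $n=2$ the sum is $2(J*b*\tau*J)(0)\le2\alpha\lambda$. This proves (c).

**Proof of (b).** The path $v_n,s_{n-1},v_{n-2},\dots$ follows $n-1$ rails and ends at $s_1=0$ or at $v_1\in\Omega$. Hence $|v_n|^2/n$ is at most $|v_1|^2$ plus the sum of the squared lengths of these rails. Weighting a rail by its squared length replaces one $b$ in (7) by $(|x|^2\tau)*\tau$, which is at most $K$ by (B). The factor $|v_1|^2$ is bounded. By (i), words of length $n$ contribute $O(n^2\lambda^{n-2})$.

**Proof of (a).** For general $(v,A)$, apply (5) to $\mathcal C_1$ as well, and drop the factor $\tau(s_1-v)\le1$. We get the same ladder with first rung $\rho$, with $s_1$ free and $v_1\in A$. It equals $|A|$ times (7) with $J(x_1)$ replaced by $\rho(x_1)$. Summing over $x_1,x_2,\dots$ in turn bounds it by $|A|\alpha\lambda^{n-1}$. ∎

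After $n$ applications of Lemma 3, the remainder is $(-1)^n\sum_{|\gamma|=n}\langle Z\,m^{A_n}(v_n)\rangle_\gamma$. It tends to zero by Lemma 4(a), because $|Z\,m^{A_n}(v_n)|\le2$. Therefore

$$
m^A(v)=\sum_\gamma(-1)^n\langle Z\rangle_\gamma\,m(v_n). \tag{8}
$$

## 3. An exact equation for the magnetization

Take $(v,A)=(0,\Omega)$ in (8). Then $m^\Omega(0)=1-z_0$. Writing $Z=1-(1-Z)$ gives

$$
1-z_0=\sum_yF(y)\,m(y)+R, \tag{9}
$$

where

$$
F(y)=\sum_{\gamma:\,v_n=y}(-1)^n\langle1\rangle_\gamma,\qquad 
R=\sum_\gamma(-1)^{n-1}\langle1-Z\rangle_\gamma\,m(v_n).
$$

The kernel $F$ does not depend on $z$. By Lemma 4, $\sum_y(1+|y|^2)|F(y)|<\infty$.

**Lemma 5.** *We have $\hat F(0)=0$ and $\hat F(k)\ge|k|^2/K$ on $[-\pi,\pi]^d$. Moreover, $\hat F(k)=\sigma^2|k|^2+o(|k|^2)$ for some $\sigma^2>0$.*

*Proof.* Fix $x$ and take $z=1-t\mathbf 1_{\{x\}}$ with $t\downarrow0$. Then $m(y)=t\tau(x-y)$ and $Z\to1$, so $R=o(t)$ by dominated convergence. Dividing (9) by $t$ gives $F*\tau=\delta_0$. Thus $\hat F=1/\hat\tau$ almost everywhere. Since $\hat F$ is $C^2$, it is real, has the symmetries of the lattice, and satisfies $\hat F(k)\ge|k|^2/K$ everywhere by (C).

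Next take $z\equiv e^{-h}$ with $h\downarrow0$. Again $Z\to1$, so (9) reads $1-e^{-h}=\hat F(0)M+o(M)$. By (1), $\hat F(0)=0$. Taylor's theorem and symmetry give the last claim, with $\sigma^2\ge1/K$. ∎

The next bound is known up to the constant [BA], but (9) gives it directly.

**Lemma 6.** *$M^2\le4h$ for all $h>0$.*

*Proof.* Take $z\equiv e^{-h}$, so that $0\le1-Z\le\sum_iw(\mathcal C_i)$. Words of odd length contribute nonnegatively to $R$. By (9), Lemma 5 and Lemma 4(c),

$$
h\ge1-e^{-h}=R\ge M\Big(\sum_{|\gamma|=1}\langle w(A_1)\rangle_\gamma-c_0\lambda M\Big).
$$

Use the sets $B_j$ from the proof of Lemma 3, now with $S=\{0\}$ and $N=|\Omega|$. We have $\mathbb Ew(B_{N+1})=M$, and (3) gives $\mathbb Ew(B_{j+1})-\mathbb Ew(B_j)\le pM$. Also $\mathbb E[w(B_j);a_j\in B_j]\le Mb(a_j)$ by (6). Hence

$$
\sum_{|\gamma|=1}\langle w(A_1)\rangle_\gamma
=p\sum_{j=1}^N\mathbb E[w(B_j);\,a_j\notin B_j]
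\ge pM\sum_{j=1}^N\big(1-p(N+1-j)-b(a_j)\big).
$$

Since $p\sum_jb(a_j)=(J*b)(0)\le\lambda$, we obtain

$$
h\ge M^2\big(\alpha-\tfrac12\alpha(\alpha+p)-(1+c_0)\lambda\big).
$$

The bracket is at least $\frac14$ when $\alpha-1$, $p$ and $\lambda$ are small. ∎

## 4. The equation is asymptotically quadratic

From now on we use the modulated field

$$
z_x=\exp\big(-h(1+te^{\mathrm ik\cdot x})\big),\qquad t\in\mathbb C,\quad|t|<1 .
$$

Then $|z_x|\le1$ and $|1-z(B)|\le\min(2,2h|B|)\le4w(B)$. Consequently

$$
|m^A(v)|\le4M,\qquad |1-Z|\le4\sum_{i=1}^nw(\mathcal C_i). \tag{10}
$$

By Lemmas 4(c) and 6, $|R|\le16M^2\sum_\gamma\beta_\gamma=O(h)$, uniformly in $h$, $k$ and $t$.

The function $m(y)$ is analytic in $t$. Translating by $y$ multiplies $t$ by $e^{\mathrm ik\cdot y}$, so

$$
m(y)=\sum_{j\ge0}\mu_j\,t^je^{\mathrm ijk\cdot y},\qquad \mu_0=M,\qquad\mu_1=h\hat\tau_h(k).
$$

Equation (9) becomes

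$$
1-e^{-h(1+t)}=\sum_{j\ge0}\mu_j\hat F(jk)\,t^j+R. \tag{11}
$$

In particular, $R$ is analytic in $t$, and the series in (11) is $O(h)$ on the unit disc. Cauchy's estimate gives a constant $K'$ such that, for all $h$, $k$ and $j$,

$$
|\mu_j|\le4M,\qquad|\mu_j|\,\hat F(jk)\le K'h. \tag{12}
$$

*For the rest of the paper, $|t|\le\frac12$, and $o(\cdot)$ refers to $h\downarrow0$, uniformly in $k$ and $t$.*

By Lemma 5 and periodicity, $|e^{\mathrm i\ell\cdot y}-1|^2\le K|y|^2\hat F(\ell)$ for all $\ell\in\mathbb R^d$. Multiplying the two bounds in (12) therefore gives

$$
|\mu_j|\,|e^{\mathrm ijk\cdot y}-1|\le2|y|\sqrt{KK'Mh}.
$$

Summing against $2^{-j}$ and using (1), we find

$$
m(y)=m(0)+o(M)\qquad\text{for each fixed }y. \tag{13}
$$

Call a function $X(h,k,t)$ *proportional* if $X=c\,m(0)+o(M)$ for a constant $c$ independent of $h$, $k$ and $t$. We use the following closure property.

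**(P)** *If the $X_j$ are proportional, and $|X_j|\le d_jM$ for constants with $\sum_jd_j<\infty$, then $\sum_jX_j$ is proportional.*

To see this, note that $m(0)=M$ at $t=0$, so the constant $c_j$ of $X_j$ satisfies $|c_j|\le d_j$. Then $|X_j-c_jm(0)|\le5d_jM$, and dominated convergence applies.

**Proposition 7.** *For each word $\gamma$ started from $(0,\Omega)$, the function $\langle1-Z\rangle_\gamma$ is proportional.*

*Proof.* **Step 1: $m^A(v)$ is proportional for every finite $A$ and $v\notin A$.**

Consider a fixed term of (8). By (10), $\langle Z\rangle_\gamma=\langle1\rangle_\gamma+O(M)$, and $M\to0$. With (13), this shows that the term is proportional. Its modulus is at most $4\langle1\rangle_\gamma M$. Apply (P) and Lemma 4(a).

**Step 2: we may prescribe finitely many connections.**

Let $A$ and $S$ be disjoint finite sets, and let $\pi$ be the random partition of $S$ given by connectivity off $A$. We claim that for every partition $\pi_0$ of $S$ and every $s\in S$,

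$$
\mathbb E[1-z(\mathcal C^A(s));\ \pi=\pi_0]\quad\text{is proportional.} \tag{14}
$$

Let $T_0\subset S$ be the complement of the $\pi_0$-class of $s$. Let $H$ be the event that $\pi$ and $\pi_0$ induce the same partition of $T_0$. For $T\subset S$, put $U_T=\bigcup_{x\in T}\mathcal C^A(x)$.

The event $\{\pi=\pi_0\}$ says that $H$ occurs and that $s$ is connected off $A$ to every point of $S\setminus T_0$ and to no point of $T_0$. By inclusion–exclusion,

$$
\mathbf 1\{\pi=\pi_0\}=\sum_{T_0\subset T\subset S}(-1)^{|T\setminus T_0|}\,\mathbf 1_H\,\mathbf 1\{s\notin U_T\}.
$$

The event $H\cap\{U_T=U\}$ depends only on edges touching $U$. If it occurs and $s\notin U$, then $\mathcal C^A(s)=\mathcal C^{A\cup U}(s)$. Up to its sign, the contribution of $T$ to (14) is therefore

$$
\sum_{U\not\ni s}\mathbb P(H,\ U_T=U)\;m^{A\cup U}(s),
$$

where $U$ ranges over finite sets. This is proportional by Step 1, (10) and (P).

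**Step 3: reduction to Step 2.**

For complex numbers with $|\zeta_j|\le1$, telescoping gives

$$
\Big|1-\prod_j\zeta_j-\sum_j(1-\zeta_j)\Big|\le\sum_{i<j}|1-\zeta_i|\,|1-\zeta_j|. \tag{15}
$$

We have $|1-z(A_i)|\le4w(\mathcal C_i)$, and the $\mathcal C_i$ are independent. Hence

$$
\langle1-Z\rangle_\gamma=\sum_{i=1}^n\langle1-z(A_i)\rangle_\gamma+O(M^2).
$$

Fix $i$, and condition on the clusters $\mathcal C_j$, $j\ne i$, together with their open edges. There are countably many outcomes. For each of them, the conditional expectation of $(1-z(A_i))\mathbf 1\{\text{all steps succeed}\}$ has modulus at most $4M$. By (P), it suffices to show that each of these conditional expectations is proportional.

The conditioning determines the first $i-1$ steps. We may assume that they succeed, so $A:=A_{i-1}$ is a fixed finite set. Let $S$ consist of the following vertices, omitting any that lie in $A$:

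- $v_{i-1}$ and the neighbours of $A$;
- if $i<n$, also $v_{i+1}$ and the vertices of $\mathcal C_{i+1}$.

In $\omega_i$, let $\pi$ be the partition of $S$ given by connectivity off $A$, and let $\xi$ record the states of the edges touching $A$. The pair $(\xi,\pi)$ takes finitely many values. It has two properties.

*It determines the success of step $i$ and the set $A_i\cap(A\cup S)$.* The partition $\pi$ identifies the edges from $\mathcal C^A(v_{i-1})$ to $A$. Every open edge that is closed in the definition of $A_i$ is among these. Once those edges are closed, connections between points of $A\cup S$ can be read off from $\xi$ and $\pi$.

*It determines the success of all later steps.* Step $i+1$ and the set $A_{i+1}$ depend on $A_i$ only through $A_i\cap(\mathcal C_{i+1}\cup\{v_{i+1}\})$. Subsequent steps depend on $A_i$ only through $A_{i+1}$.

Now fix a value $(\xi_0,\pi_0)$ for which all steps succeed. On the event $(\xi,\pi)=(\xi_0,\pi_0)$, the set $A_i\setminus A$ is a union of clusters off $A$, each containing $v_{i-1}$ or a neighbour of $A$. So it is a disjoint union $\bigcup_{s\in S_0}\mathcal C^A(s)$ for a fixed set $S_0\subset S$.

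Dropping the factor $z(A_i\cap A)$ from $z(A_i)$ costs at most $2h|A|$, which is $o(M)$ by (1). Conditioning on $\mathcal C^A(s)$ shows that

$$
\mathbb E\big[w(\mathcal C^A(s))\,w(\mathcal C^A(s'));\ s'\notin\mathcal C^A(s)\big]\le M^2 .
$$

Finally, $\xi$ is independent of the clusters off $A$. Applying (15), and taking expectations over $\omega_i$, we get

$$
\mathbb E[1-z(A_i);\ \xi=\xi_0,\ \pi=\pi_0]
=\mathbb P(\xi=\xi_0)\sum_{s\in S_0}\mathbb E[1-z(\mathcal C^A(s));\ \pi=\pi_0]+o(M).
$$

This is proportional by (14). Summing over the finitely many values $(\xi_0,\pi_0)$ completes the proof. ∎

## 5. Proof of Theorem 2

By Proposition 7 and (13), each term of $R$ satisfies

$$
\langle1-Z\rangle_\gamma\,m(v_n)=c_\gamma\,m(0)^2+o(M^2)
$$

for a constant $c_\gamma$. By (10) and Lemma 4(c), the left side has modulus at most $16\beta_\gamma M^2$. Taking $t=0$ shows that $|c_\gamma|\le16\beta_\gamma$. Put $\kappa=\sum_\gamma(-1)^{n-1}c_\gamma$. Dominated convergence gives $R=\kappa\,m(0)^2+o(M^2)$, and the error is $o(h)$ by Lemma 6. Thus (11) becomes

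$$
1-e^{-h(1+t)}=\sum_{j\ge0}\mu_j\hat F(jk)\,t^j+\kappa\Big(\sum_{j\ge0}\mu_jt^j\Big)^2+o(h).
$$

The error is analytic in $t$ and uniformly $o(h)$ on $|t|\le\frac12$. By Cauchy's estimate, we may compare the coefficients of $t^0$ and $t^1$:

$$
1-e^{-h}=\kappa M^2+o(h),\qquad 
he^{-h}=h\hat\tau_h(k)\big(\hat F(k)+2\kappa M\big)+o(h).
$$

The first relation forces $\kappa>0$ and $M\sim\sqrt{h/\kappa}$.

By (12) with $j=1$ and Lemma 6, for all $h>0$ and all $k$,

$$
|\hat\tau_h(k)|\,\hat F(k)\le K',\qquad|\hat\tau_h(k)|\sqrt h\le8 .
$$

Hence $r(h,k)$ is bounded. The last inequality also allows us to replace $2\kappa M$ by $2\sqrt{\kappa h}$ in the second relation. Dividing by $h$ gives

$$
\hat\tau_h(k)\big(\hat F(k)+2\sqrt{\kappa h}\big)=1+o(1),
$$

uniformly in $k$. Lemma 5 supplies the stated properties of $\hat F$. This proves Theorem 2, and with it Theorem 1. ∎
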